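\documentclass{article}
\usepackage{amsmath}
\newcommand{\Ham}{\hat{\cal H}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\noindent
{\Large\bf Hall Effect of a Field-Induced Spin-Density Wave:
The Roles of Band Curvature, Sliding, and Finite Temperature}
\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} --- The Hall conductivity of the magnetic-field-induced
spin-density wave (FISDW) is calculated without linearizing the electron
dispersion along the chains. In the weak-coupling limit it equals
$(2e^2/h)[S+(N-S){\cal F}(\omega,T)]$. Here $N$ is the integer label of
the FISDW, $S$ is a non-integer number determined by the parent metal,
and $\cal F$ is an explicit function of frequency, temperature, and
pinning. The existing theory is the special case $S=0$. It predicts that
the Hall effect disappears at the transition temperature, and also when
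the wave slides freely. We show that in both cases the value $2Se^2/h$
remains. This is not a small correction: if imperfect nesting is due to
band curvature and the wave connects the inflection points of the Fermi
surface, $S\approx2N/3$. For a parabolic band, we also express the
sliding Hall conductivity exactly through the pinned conductivities at
any size of the gap, and bound it from below for interactions of any
strength.

\section{Introduction}

The Bechgaard salts (TMTSF)$_2$X are layered organic metals. Each layer
is an array of weakly coupled chains, so the Fermi surface is a pair of
open, slightly warped sheets. At low temperature, a magnetic field $H$
normal to the layers drives the metal through a sequence of
magnetic-field-induced spin-density-wave (FISDW) phases
\cite{Gorkov,Heritier}. Each phase carries an integer label $N$. If the
wave is pinned and the temperature $T$ is zero, the Hall conductivity of
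a layer is $2Ne^2/h$ \cite{Poilblanc}.

Yakovenko and Goan \cite{YG96,YG98}, building on Ref.~\cite{Y93}, asked
what happens when these two conditions are dropped. They found that
heating multiplies the quantized value by the condensate fraction of the
Fr\"ohlich current, which vanishes at the transition temperature $T_c$.
They also found that an unpinned wave slides at just the velocity that
cancels the Hall current. Both conclusions were reached with the
dispersion along the chains effectively linearized. The Hall effect of
the metal, which this approximation discards, was regarded as small.

Band curvature has been included in other calculations. Virosztek and
Maki \cite{VM} obtained the normal-state Hall effect in this way, but
their theory of the ordered state does not contain the quantized term.
The conductivity tensor of the metal was studied in
Refs.~\cite{YZ,Lopatin}. More recently, sliding has been reexamined for
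Hall crystals \cite{Tesanovic}. Soejima {\it et al.}\ \cite{Soejima}
proved that the current of a steadily sliding crystal is fixed by its
density and Chern number. Zeng and Millis \cite{Zeng} showed that
acceleration makes the Hall conductance of an anomalous Hall crystal
non-quantized, and evaluated it numerically for graphene at zero field.
To our knowledge, no existing theory of the FISDW contains the quantized
term and the curvature together.

In this paper we give such a theory. Its main result is
\begin{equation}
\sigma_{xy}(\omega,T)=\frac{2e^2}{h}\,\bigl[S+(N-S)\,{\cal F}(\omega,T)\bigr],
\label{main}
\end{equation}
with $S$ and $\cal F$ given by Eqs.~(\ref{S}) and (\ref{calF}). The
formula becomes exact at weak coupling, for any curvature and any
interchain hopping. It reduces to that of Refs.~\cite{YG96,YG98} when
$S=0$. For a realistic wave vector, however, $S$ is comparable to $N$,
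so both conclusions of these papers change at leading order.

In Sec.~\ref{Sec:Orbits}, we define the model and explain the meaning of
$S$. In Sec.~\ref{Sec:Frame}, we obtain exact response equations. In
Sec.~\ref{Sec:T}, we solve them for a pinned wave at finite temperature,
and in Sec.~\ref{Sec:Motion} for a moving wave. The size of $S$ is
found in Sec.~\ref{Sec:Size}. Results that do not require weak coupling
are derived in Sec.~\ref{Sec:Strong}, and Sec.~\ref{Sec:Concl} concludes.
We set $\hbar=k_{\rm B}=1$, so that $2e^2/h=e^2/\pi$.

\section{Open Orbits and the FISDW}
\label{Sec:Orbits}

Let the chains run along $x$, at a distance $b$ from each other. In the
gauge $A_y=Hx$, the mean-field Hamiltonian is $\Ham=\Ham_0+V$, where
\begin{equation}
\Ham_0=\varepsilon(p)+2t_b\cos(k_yb-Gx),\qquad
V=2\Delta\cos(Q_xx+Q_yy).
\label{H}
\end{equation}
Here $p=-i\partial_x$ and $G=ebH/c>0$. The function $\varepsilon(p)$ is
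smooth, even, and parabolic at large $|p|$. Within the Fermi sea it may
have any shape, for example that of a tight-binding
band.\footnote{In Secs.~\ref{Sec:Orbits}--\ref{Sec:Motion}, the hopping
term may also be replaced by any even trigonometric polynomial of
$k_yb-Gx$.} As in Ref.~\cite{YG96}, spin supplies only a factor of 2,
and the lattice periodicity along the chains is ignored. Unlike there,
$Q_y$ is arbitrary.

Consider first the metal, $\Delta=0$. Its eigenfunctions are the Bloch
waves
\begin{equation}
\psi_{\kappa,k_y}=e^{i\kappa x+ik_yy}\,u_\kappa(\varphi),\qquad
\varphi=k_yb-Gx,
\end{equation}
where $u_\kappa$ is $2\pi$-periodic and $|u_\kappa|^2$ has mean 1. The
energy does not depend on $k_y$. Define $\kappa_F$ through the electron
concentration of the metal, $2\kappa_F/\pi b$. We assume that the Fermi
level $\mu$ lies inside a band, and that the only states at this energy
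are two waves, labeled $\pm$, with $\kappa=\pm\kappa_F$ and velocities
$\pm\bar v$, $\bar v>0$. For a parabolic band this holds automatically
whenever $2\kappa_F/G$ is not an integer, by the Floquet theory of
Hill's equation. The density of states at the Fermi level is
$\nu=2/\pi\bar vb$.

The inversion $(x,y)\to(-x,-y)$ exchanges the two waves, so their mean
momenta $\langle p\rangle$ are opposite. We denote them by $\pm\bar p$.
In general $\bar p$ differs from the quasimomentum $\kappa_F$, and we
define
\begin{equation}
S=\frac{2(\kappa_F-\bar p)}{G}.
\label{S}
\end{equation}
For a linear dispersion law, $u_\kappa$ is a pure phase and $S=0$.

Now let us turn on the wave, with the quantized wave vector
\cite{Heritier}
\begin{equation}
Q_x=2\kappa_F-NG.
\label{Q}
\end{equation}
We take $N$ and $Q_y$ as given. The matrix element of
$e^{i{\bf Q\cdot r}}$ from the state $(-,k_y)$ to the state
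$(+,k_y+Q_y)$ is $e^{-iNk_yb}I_N$, where
\begin{equation}
I_N=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
e^{iN\varphi}\,u_+^*(\varphi+Q_yb)\,u_-(\varphi).
\label{I}
\end{equation}
We assume that $I_N\neq0$ and write $\Delta_N=|I_N|\Delta$. We also
assume that $4\kappa_F/G$ is not an integer, which excludes accidental
commensurability.

The number $S$ has a simple meaning in the Wannier basis of
Ref.~\cite{YG96}. Superpose the Bloch waves with the weights
$e^{-ik_yMb}$. The resulting orbital, labeled by the chain $M$, has the
momentum $p=\kappa+G(y/b-M)$ on the chain at $y$. Averaging this
relation, we find that the $\pm$ orbitals are centered at
\begin{equation}
\langle y\rangle_\pm=b\,(M\mp S/2).
\end{equation}
The phase $e^{-iNk_yb}$ makes the wave pair the orbital $(-,M)$ with
$(+,M+N)$. The partners are therefore a distance $(N-S)b$ apart, rather
than $Nb$. One may guess that the condensate contributes $N-S$ to the
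Hall number, and that the remaining $S$ is already present in the metal.
This argument is only a guide. The next three Sections derive the result
without using it.

\section{The Moving Frame}
\label{Sec:Frame}

Let us apply uniform electric fields through a potential $A_x(t)$ and
$A_y=H[x-X(t)]$, so that $E_y=H\dot X/c$. Let the density wave be
displaced along the chains by $u(t)$. The field $E_y$ shifts the hopping
term in Eq.~(\ref{H}) by $X$. We undo this shift by passing to the
coordinate $x-X(t)$, which adds $-\dot Xp$ to the Hamiltonian. To first
order, the perturbation is
\begin{equation}
\delta\Ham=-\dot X\,p-\frac ecA_x\,v+w\,F,\qquad w=u-X.
\label{dH}
\end{equation}
Here $v=\varepsilon'(p)$ is the velocity and $F=-\partial_xV$ is the
force exerted by the wave. All three operators in Eq.~(\ref{dH}) are odd
under inversion, whereas $\Ham$ and $V$ are even. Thus the amplitude
$\Delta$ has no linear response, and $u$ is the only collective
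coordinate that we need.

Take the time dependence $e^{-i\omega t}$ with ${\rm Im}\,\omega>0$. Real
frequencies are understood as boundary values. Traces and sums over
states are taken per unit area and include spin.\footnote{This trace is
cyclic and obeys the H\"older inequalities; see, e.g.,
Ref.~\cite{Bellissard}.} For two operators $A$ and $B$, introduce the
measure
\begin{equation}
d\mu_{AB}(\epsilon)=\sum_{a,a'}A_{a'a}B_{aa'}\,
\frac{n_F(E_{a'})-n_F(E_a)}{E_a-E_{a'}}\,
\delta(\epsilon-E_a+E_{a'})\,d\epsilon .
\label{mu}
\end{equation}
Here $E_a$ are the levels of $\Ham$, $n_F$ is the Fermi function, and
the ratio means $-n_F'$ at equal energies. For Hermitian $A$, the
measure $\mu_{AA}$ is positive and even. By the Kubo formula, the
response of $A$ to a perturbation $-B$ is
\begin{equation}
\chi_{AB}(\omega)=\int\frac{\epsilon\,d\mu_{AB}}{\epsilon-\omega}
=\chi^T_{AB}+D_{AB}(\omega),\qquad
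D_{AB}(\omega)=\int\frac{\omega\,d\mu_{AB}}{\epsilon-\omega}.
\label{D}
\end{equation}
The term $\chi^T_{AB}=\chi^T_{BA}=-\partial_\lambda\Tr[A\,n_F(\Ham+\lambda B)]$,
taken at $\lambda=0$, is the isothermal susceptibility. It involves the
whole Fermi sea, but here it is fixed by symmetry.

Indeed, the shift $p\to p+\lambda$ is a gauge transformation. The shift
$V(x)\to V(x-\lambda)$ is produced by the translation
$x\to x-\lambda$, $k_yb\to k_yb-G\lambda$, which preserves $\Ham_0$ and
$p$. Equilibrium averages do not change if the same shift is made in the
Hamiltonian and in the observable. Let us differentiate this statement
in $\lambda$, using the observables $p,v,F$ for the first shift and
$p,F$ for the second. We get
\begin{equation}
\chi^T_{pv}=n,\quad \chi^T_{vv}=\langle\varepsilon''\rangle,\quad
\chi^T_{Fv}=0,\quad \chi^T_{pF}=0,\quad
\chi^T_{FF}=\langle\partial_x^2V\rangle,
\label{Ward}
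\end{equation}
where $\langle A\rangle=\Tr[A\,n_F(\Ham)]$ and $n$ is the concentration.

To first order, the current operator is $e(v-\varepsilon''eA_x/c)$ and
the force operator is $F+w\,\partial_x^2V$. Their contact terms cancel
against Eq.~(\ref{Ward}). The current density $j_x$ and the density
$\Phi$ of the force on the electrons are therefore
\begin{align}
j_x/e&=(n+D_{vp})\,\dot X+D_{vv}\,eA_x/c-D_{vF}\,w,\label{j}\\
\Phi&=D_{Fp}\,\dot X+D_{Fv}\,eA_x/c-D_{FF}\,w.\label{Phi}
\end{align}
These equations are exact for any $\Delta$, $T$, and $\omega$.

\section{Finite Temperature}
\label{Sec:T}

Let $\Delta\to0$ at fixed $\mu$, $G$, $t_b$, and $\bf Q$, keeping
$T/\Delta>0$ and $\omega/\Delta$ fixed. This is the weak-coupling limit
of the self-consistent theory, where $T_c$ is much lower than the
cyclotron frequency $\omega_c=\bar vG$. The temperature dependence in
Ref.~\cite{YG96} was obtained in the same regime.

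Near the Fermi points, write $\kappa=\pm\kappa_F+q$ and let the Pauli
matrices $\tau_i$ act on the index $\pm$. The natural low-energy model is
\begin{equation}
\Ham-\mu\to\bar vq\tau_3+\Delta_N\tau_1,\quad
v\to\bar v\tau_3,\quad p\to\bar p\tau_3,\quad
F\to Q_x\Delta_N\tau_2,
\label{Dirac}
\end{equation}
with $\Tr\to(2/b)\int(dq/2\pi)\,{\rm tr}$. This model misses part of the
susceptibilities $\chi_{AB}$, but not of the differences $D_{AB}$:

\medskip\noindent
{\it If $A$ and $B$ are any of $v$, $p$, and $F/\Delta$, and
${\rm Im}\,\omega>0$, then $D_{AB}(\omega)$ tends to its value in
model~(\ref{Dirac}).}
\medskip

We prove this in three steps. Below, $C$ denotes constants independent
of $\Delta$, $\|Y\|$ is the operator norm, and $\|Y\|_2^2=\Tr Y^\dagger Y$.

{\it First}, take a Matsubara frequency $\omega=i\Omega$, where
$\Omega=2\pi lT$ and $l\geq1$ is fixed. Let $R(z)=(z-\Ham)^{-1}$. Then
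\begin{equation}
D_{AB}(i\Omega)=i\Omega T\sum_j\Tr[A\,R(z_j+i\Omega)\,R(z_j)\,B\,R(z_j)],
\label{Mats}
\end{equation}
where $z_j=\mu+i\eta_j$ and $\eta_j=(2j+1)\pi T$. This is verified by
summing over $j$ for each pair of levels in Eq.~(\ref{mu}).

The density of states of $\Ham_0$ is bounded near $\mu$, the number of
states below a large energy $E$ grows as $E^{1/2}$, and
$A^2\leq C(1+|\Ham_0|)$. Hence the resolvent $R_0$ of $\Ham_0$ obeys
\begin{equation}
\|AR_0(z_j)\|_2^2\leq C\,(1+|\eta_j|)^{1/2}/|\eta_j|.
\label{bound}
\end{equation}
The same bound holds for $R=R_0(1+VR)$, because
$\|VR\|\leq2\Delta/\pi T$. Also, $\|R(z_j)\|\leq1/|\eta_j|$ and
$|\eta_j+\Omega|\geq|\eta_j|/(2l+1)$. By the H\"older inequality, the
$j$th term of Eq.~(\ref{Mats}) is at most
\[
CT^2(1+|\eta_j|)^{1/2}/\eta_j^2\leq C\,|2j+1|^{-3/2}.
\]
The series converges uniformly in $\Delta$, so we may take the limit
term by term.

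{\it Second}, fix $j$ and a large number $L$. Let $\Pi$ project on the
Bloch waves of the Fermi band with $|q|<L\Delta$, and let
$R_1=\Pi(z-\Pi\Ham\Pi)^{-1}\Pi$. Since $\Pi$ commutes with $\Ham_0$, we
have $(z-\Ham)R_1=\Pi-(1-\Pi)VR_1$. Together with $R=(1+RV)R_0$, this
gives
\begin{equation}
R-R_1=(1+RV)\,R_0(1-\Pi)\,(1+VR_1).
\end{equation}
For small $\Delta$, the states outside $\Pi$ are at least $L\Delta/C$
away from $\mu$. Therefore
\[
\|R_0(1-\Pi)\|\leq C/L\Delta,\qquad \|AR_0(1-\Pi)\|_2^2\leq C/L\Delta,
\]
and the second bound holds also for $A=1$. Using $\|AR\|\leq C/\Delta$
and $\|V\|\leq2\Delta$, we obtain
\[
\|R-R_1\|\leq C/L\Delta,\qquad \|A(R-R_1)\|_2\leq C(L\Delta)^{-1/2}.
\]
Thus, replacing the three resolvents by $R_1$ changes the $j$th term by
at most $CL^{-1/2}$, with $C$ independent of $L$.

After this replacement, only $\Pi\Ham\Pi$, $\Pi A\Pi$, and $\Pi B\Pi$
enter. The operators $v$ and $p$ conserve $k_y$, and $\kappa$ modulo
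$G$. The operator $e^{i{\bf Q\cdot r}}$ shifts $\kappa$ by $2\kappa_F$
modulo $G$. Because $4\kappa_F/G$ is not an integer, within $\Pi$ it
connects only $(-,q,k_y)$ to $(+,q,k_y+Q_y)$. The problem splits into
$2\times2$ blocks, in which $k_y$ appears only through a removable
phase. As $\Delta\to0$ at fixed $q/\Delta$, the blocks of
$(\Ham-\mu)/\Delta$, $A$, and $B$ converge uniformly to those of
Eq.~(\ref{Dirac}). Letting $L\to\infty$ proves the claim at the Matsubara
frequencies.

{\it Third}, we pass to other frequencies, in the spirit of
Ref.~\cite{Baym}. With $\Omega=2\pi T$, Eq.~(\ref{D}) gives
\begin{equation}
\frac{D_{AB}(\omega)}{\omega}-\frac{D_{AB}(i\Omega)}{i\Omega}
=(\omega-i\Omega)\int\frac{d\mu_{AB}}{(\epsilon-\omega)(\epsilon-i\Omega)}.
\end{equation}
Note that $D_{AA}(i\Omega)=-\Omega^2\int d\mu_{AA}/(\epsilon^2+\Omega^2)$.
By the Cauchy--Schwarz inequality, the modulus of the integral is at most
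\[
\left(1+\frac{|\omega-i\Omega|}{{\rm Im}\,\omega}\right)
\frac{|D_{AA}(i\Omega)D_{BB}(i\Omega)|^{1/2}}{\Omega^2}.
\]
So, uniformly in $\Delta$, the analytic functions $D_{AB}$ of $\omega/T$
are bounded on compact subsets of the upper half-plane, and are bounded
by a polynomial for ${\rm Im}\,\omega\geq T$. By Montel's theorem, every
sequence of them has a convergent subsequence. By Carlson's theorem, a
limit of this growth is determined by its Matsubara values. This
completes the proof.
\medskip

It remains to solve model (\ref{Dirac}). Its levels are $\pm E$, with
$E^2=\bar v^2q^2+\Delta_N^2$. The isothermal susceptibility of $\tau_3$
is $\nu$, because adding $\lambda\tau_3$ merely shifts $q$. The squared
interband element of $\tau_3$ is $\Delta_N^2/E^2$. Substituting
$E=\Delta_N\cosh\zeta$, we find $\chi_{\tau_3\tau_3}=\nu f$, where
\begin{equation}
f(\omega,T)=\int_0^\infty d\zeta\,
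\frac{\tanh(\Delta_N\cosh\zeta/2T)}{\cosh^2\zeta-(\omega/2\Delta_N)^2}.
\label{f}
\end{equation}
This is the familiar dynamic condensate fraction \cite{Lee,VM}. In the
model, $F=i[\Ham,Q_x\tau_3/2]$, so each $F$ in Eq.~(\ref{mu}) can be
traded for $\tau_3$ and a factor $\pm iQ_x\epsilon/2$. Since
$\mu_{\tau_3\tau_3}$ is even,
\begin{equation}
D_{\tau_3\tau_3}=\nu(f-1),\quad
D_{\tau_3F}=-D_{F\tau_3}=\tfrac i2\,\omega Q_x\nu f,\quad
D_{FF}=\tfrac14\,\omega^2Q_x^2\nu f.
\end{equation}

Now we insert these values into Eqs.~(\ref{j}) and (\ref{Phi}). In the
limit, $n=\nu\bar v\kappa_F$. Also, $G\dot X=ebE_y$, and Eqs.~(\ref{S})
and (\ref{Q}) give $\kappa_F-\bar p=SG/2$ and $\bar p-Q_x/2=(N-S)G/2$.
The result is
\begin{align}
j_x&=e\bar v\nu\left[\tfrac12S\,ebE_y-e\bar vA_x/c+fg\right],\label{jD}\\
\Phi&=-\tfrac i2\,\omega Q_x\nu fg,\label{PhiD}\\
g&=\tfrac12(N-S)\,ebE_y+e\bar vA_x/c+\tfrac12Q_x\dot u.\label{g}
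\end{align}
For an immobile wave, $u=0$. Since $e^2\bar v\nu b/2=2e^2/h$, the Hall
conductivity $\sigma_{xy}=j_x/E_y$ at $E_x=0$ is
\begin{equation}
\sigma_{xy}=\frac{2e^2}{h}\,\bigl[Nf+S(1-f)\bigr].
\label{pinned}
\end{equation}

At low temperature and frequency, $f\to1$ and $S$ drops out. We recover
the quantized value, which was not assumed in the derivation. As $T$
approaches $T_c$, $f\to0$, and the Hall number tends to $S$.
References~\cite{YG96,YG98} give the first term of Eq.~(\ref{pinned})
alone. Reference~\cite{YG96} notes that normal carriers must add a
contribution, but expects it to matter only very close to $T_c$.

\section{Motion of the FISDW}
\label{Sec:Motion}

A self-consistent potential is proportional to the density modulation
that creates it, so it exerts no net force on the electrons. Any net
force $\Phi$ must be supplied by pinning and friction. Following
Ref.~\cite{YG96}, we describe them by a frequency $\omega_0$ and a time
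$\tau$:
\begin{equation}
\Phi=-\tfrac14Q_x^2\nu\,W u,\qquad W=\omega_0^2-i\omega/\tau.
\label{pin}
\end{equation}
The prefactor is the inertia of the wave at $T=0$. In the weak-coupling
limit, we keep $W/\Delta^2$ fixed.

Let $g_0$ be the value of Eq.~(\ref{g}) at $u=0$, so that
$-i\omega Q_xu/2=g-g_0$. Equating (\ref{PhiD}) and (\ref{pin}), we get
$\omega^2fg=W(g-g_0)$. Hence $fg={\cal F}g_0$, where
\begin{equation}
{\cal F}(\omega,T)=\frac{(\omega_0^2-i\omega/\tau)\,f(\omega,T)}
{\omega_0^2-i\omega/\tau-\omega^2f(\omega,T)}.
\label{calF}
\end{equation}
The denominator has no zeros for ${\rm Im}\,\omega>0$, even if $W=0$. To
see this, divide it by $-i\omega$ and note that
${\rm Re}(-i\omega f)>0$ by Eq.~(\ref{f}). Substitution into
Eq.~(\ref{jD}) yields the main result (\ref{main}).

For a free wave, $W=0$ and ${\cal F}=0$, so
\begin{equation}
\sigma^{\rm free}_{xy}=2Se^2/h
\label{free}
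\end{equation}
at all temperatures and frequencies on the scale of the gap. Sliding
removes only the part $N-S$ that the condensate has added. The Hall
conductivity is then the same as in the metal.

Equation (\ref{jD}) also gives $\sigma_{xx}=(1-{\cal F})\sigma^0_{xx}$,
where $\sigma^0_{xx}=2ie^2\bar v/\pi b\omega$ is the conductivity of the
clean metal. Eliminating $\cal F$, we find
\begin{equation}
\sigma_{xy}=\frac{2e^2}{h}\left[N-(N-S)\frac{\sigma_{xx}}{\sigma^0_{xx}}\right].
\label{line}
\end{equation}
This relation contains neither the temperature, nor the gap, nor the
function $W(\omega)$. It offers a way to measure $S$ that does not
depend on the form of the pinning force.

\section{Size of the Effect}
\label{Sec:Size}

Definition (\ref{S}) holds at any field. In realistic fields,
$G\ll\kappa_F$, and we can evaluate it in the WKB
approximation.\footnote{This approximation fails only in narrow
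magnetic-breakdown windows around integer values of $2\kappa_F/G$.} Let
$k(\varphi)$ be the right sheet of the Fermi surface,
$\varepsilon(k)+2t_b\cos\varphi=\mu$, and let
$v(\varphi)=\varepsilon'(k)$. The Bloch wave has the local momentum
$k(\varphi)$ and the density $|u_+|^2\propto1/v(\varphi)$. So
\begin{equation}
S=\frac2G\left[\langle k\rangle_\varphi-
\frac{\langle k/v\rangle_\varphi}{\langle1/v\rangle_\varphi}\right].
\label{WKB}
\end{equation}
The corresponding value of $2Se^2/h$ agrees with the high-field Hall
conductivity that Yakovenko and Zheleznyak obtained for the metal from
the Boltzmann equation (Eq.~(20) of Ref.~\cite{YZ} with a constant
relaxation time).

For weak warping, the sheet has the form
\begin{equation}
k(\varphi)=\kappa_F-\frac{2t_b\cos\varphi+2t_b'\cos2\varphi}{\bar v},
\qquad t_b'=\frac{\varepsilon''t_b^2}{2\bar v^2}.
\label{sheet}
\end{equation}
The second harmonic is generated by the curvature $\varepsilon''$
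\cite{Yamaji}. It is the term that spoils nesting. To leading order, the
bracket in Eq.~(\ref{WKB}) equals
$\varepsilon''\langle(k-\kappa_F)^2\rangle_\varphi/\bar v$, so
\begin{equation}
S=8t_b'/\omega_c.
\label{S8}
\end{equation}
For example, $t_b'=10$~K and $\omega_c=20$~K give $S=4$.

The same ratio $t_b'/\omega_c$ controls $N$. The best nesting vector at
zero field connects the inflection points of the two sheets
\cite{Monceau}. By Eq.~(\ref{sheet}), they lie at
$\cos\varphi\approx4t_b'/t_b$, where $k=\kappa_F-6t_b'/\bar v$. If the
FISDW takes the quantized wave vector closest to this one,
Eq.~(\ref{Q}) gives $N\approx12t_b'/\omega_c$, and
\begin{equation}
S\approx\tfrac23N.
\end{equation}
Such a wave retains about two thirds of its Hall conductivity when it
slides. If instead $Q_y=\pi/b$, the sheets touch at
$N\approx\pm4t_b'/\omega_c$. For the upper sign, sliding or heating then
doubles the Hall conductivity, and for the lower sign it reverses it.

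The effect is easy to miss. For the choice $Q_y=0$, made for simplicity
in Ref.~\cite{YG96}, one has $N\approx4t_b/\omega_c$, and the ratio
$S/N\approx2t_b'/t_b$ is small. It is also common to linearize
$\varepsilon(p)$ and to restore $t_b'$ as hopping between second
neighbors. That model has the same Fermi surface and the same plateaus
as the curved band, but it has $S=0$. Thus the ac Hall effect
distinguishes between the two possible origins of imperfect nesting.

\section{Beyond Weak Coupling}
\label{Sec:Strong}

Let us now take $\varepsilon=p^2/2m$ and remove the restriction to small
$\Delta$. The equation of motion of the total momentum is
\begin{equation}
(m/e)\,\partial_tj_x=neE_x+Hj_y/c+\Phi.
\label{Newton}
\end{equation}
For a free wave and $E_x=0$, it gives
$\sigma_{xy}=(eH/mc)\,\sigma_{yy}/(-i\omega)$. The Hall effect can
therefore vanish only if the system cannot be polarized across the
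chains.

To make this quantitative, pass to the coordinate $x-u(t)$, as in the
Galilean arguments of Refs.~\cite{Lopatin,Soejima}. The extra term
$-\dot up$ shifts $A_x$ by $mc\dot u/e$, and $X$ becomes $X-u$. We obtain
an immobile wave in modified fields:
\begin{equation}
{\bf j}=ne\dot u\,\hat{\bf x}+\sigma^{\rm p}{\bf E}',\qquad
E_x'=E_x-m\ddot u/e,\qquad E_y'=E_y-H\dot u/c,
\label{boost}
\end{equation}
where $\sigma^{\rm p}(\omega)$ is the conductivity tensor at $u=0$.
Define the matrices
\[
\rho^0=\begin{pmatrix}-i\omega m/ne^2&-H/nec\\ H/nec&0\end{pmatrix},
\qquad r=(\sigma^{\rm p})^{-1}-\rho^0.
\]
Equation (\ref{boost}) becomes
${\bf E}-\rho^0{\bf j}=r\,({\bf j}-ne\dot u\,\hat{\bf x})$. For $\Phi=0$,
the $x$ component of the left side vanishes by Eq.~(\ref{Newton}).
Eliminating $\dot u$, we find that the resistivity of the free wave is
$\rho^0$ with the $yy$ entry replaced by $\det r/r_{xx}$. Hence
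\begin{equation}
\sigma^{\rm free}_{xy}(\omega)=\frac{nec}{H}
\left[1-i\omega\,\frac{nmc^2}{H^2}\,\frac{\det r}{r_{xx}}\right]^{-1}.
\label{exact}
\end{equation}
This holds for any $\Delta$, $T$, and $\omega$, with all gaps of the
spectrum included.

The result is simplest at $T=0$, when $\mu$ lies in the gap labeled by
$N$. Then \cite{Poilblanc}
$\sigma^{\rm p}_{xy}(0)=-\sigma^{\rm p}_{yx}(0)=2Ne^2/h$. Also,
$\sigma^{\rm p}_{xx}=O(\omega)$ and
$\sigma^{\rm p}_{yy}=-i\omega\alpha+O(\omega^2)$, where $\alpha$ is the
static polarizability across the chains. Introduce the dimensionless
quantities
\[
\xi=\frac{2Ne^2}{h}\,\frac{H}{nec},\qquad
a=\frac{\alpha H^2}{nmc^2},\qquad s=\frac{H\dot u}{cE_y}.
\]
At $E_x=0$ and to leading order in $\omega$, Eq.~(\ref{boost}) gives
\[
j_x=\frac{nec}{H}\,[s+\xi(1-s)]\,E_y,\qquad
j_y=-i\omega\,\frac{nmc^2}{H^2}\,[\xi s+a(1-s)]\,E_y.
\]
Equation (\ref{Newton}) with $\Phi=0$ makes the two brackets equal. Thus
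$s=(a-\xi)/(1-2\xi+a)$, and
\begin{equation}
\sigma^{\rm free}_{xy}(0)=\frac{nec}{H}\,
\frac{a-\xi^2}{(1-\xi)^2+a-\xi^2}.
\label{axi}
\end{equation}

In terms of Eq.~(\ref{mu}), with $v_y$ the transverse velocity,
\[
\frac{2|N|e^2}{h}=e^2\left|\int\frac{d\mu_{vv_y}}{\epsilon}\right|,\qquad
\alpha=e^2\int\frac{d\mu_{v_yv_y}}{\epsilon^2},\qquad
\frac nm=\int d\mu_{vv}.
\]
The Cauchy--Schwarz inequality gives $a\geq\xi^2$. The Lagrangian of
Ref.~\cite{YG96} takes the kinetic energy to be $mj_x^2/2ne^2$, which
amounts to setting $a=\xi^2$. The cancellation found there is precisely
the case of equality. It leaves out the polarization of the open orbits.

Finally, let us abandon the mean-field approximation. Consider electrons
with the Hamiltonian $\Ham_0$ and a bounded pair interaction $U$ that
depends only on their separation. Place them on a torus whose length
along the chains is a multiple of $2\pi/G$, at any $T>0$. A density wave,
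if it forms, is free to slide. The moving frame turns $E_y$ into the
perturbation $-\dot XP$, where $P=\sum_ip_i$, and the current is $eP/m$.
Therefore
\begin{equation}
\sigma_{xy}(\omega)=\frac{ec}{mH}\int
\frac{\epsilon^2\,d\mu_{PP}}{\epsilon^2-\omega^2},
\label{Stieltjes}
\end{equation}
where the positive measure $\mu_{PP}$ is defined by Eq.~(\ref{mu}) with
many-body levels and Gibbs weights.

The commutator of $P$ with the full Hamiltonian $\Ham$ is $-iGJ$, where
$J=\sum_i2t_b\sin\varphi_i$. The operator $J$ commutes with the hopping
term. So, with all averages taken per unit area,
\begin{align*}
\int\epsilon^2d\mu_{PP}&=\langle[P,[\Ham,P]]\rangle=G^2K,\\
\int\epsilon^4d\mu_{PP}&=G^2\langle[J,[\Ham,J]]\rangle=G^2(G^2K_2/m+U_2).
\end{align*}
Here $K=-\langle\sum_i2t_b\cos\varphi_i\rangle$ is the energy gained by
interchain hopping,
$K_2=\langle\sum_i4t_b^2\cos^2\varphi_i\rangle\leq4t_b^2n$, and
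$U_2=\langle[J,[U,J]]\rangle$. We have $K>0$ for $t_b\neq0$, since $K=0$
would force $P$ to commute with $\Ham$. Now we use
\[
\left(\int\epsilon^2d\mu_{PP}\right)^2\leq
\int\frac{\epsilon^2\,d\mu_{PP}}{\epsilon^2+\gamma^2}
\int\epsilon^2(\epsilon^2+\gamma^2)\,d\mu_{PP}.
\]
For a field switched on at any rate $\gamma>0$, this gives
\begin{equation}
\sigma_{xy}(i\gamma)\geq\frac{ec}{H}\,
\frac{K^2}{K_2+m(U_2+\gamma^2K)/G^2}>0.
\label{lower}
\end{equation}

The right side contains only equal-time densities. No interaction can
nullify the Hall effect as long as $K$ stays nonzero and $U_2$ stays
finite. The constant in the bound cannot be improved. For noninteracting
electrons with $t_b,\omega_c,T\ll E_F$, away from the breakdown windows,
one has $K=nt_b^2/E_F$ and $K_2=2nt_b^2$ to leading order. At
$\gamma\ll\omega_c$, the bound then equals $2Se^2/h$ with $S$ from
Eq.~(\ref{S8}).

The Galilean constraint behind this Section is not new. Lopatin,
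Georges, and Giamarchi \cite{Lopatin} used it to show that interactions
do not change the Hall resistivity of coupled chains. A link between
Hall currents and polarizability was also discussed by St\v reda
{\it et al.}\ \cite{Streda}. Equations (\ref{exact}), (\ref{axi}), and
(\ref{lower}) are the consequences of that constraint for the FISDW.

\section{Conclusions}
\label{Sec:Concl}

Band curvature displaces the orbitals of right- and left-moving
electrons in opposite directions across the chains. The offset is $S$
chain spacings, and it gives the clean metal the Hall conductivity
$2Se^2/h$. A pinned FISDW adds the amount $N-S$ needed to reach an
integer. Heating and sliding remove this addition but leave $S$, as
described by Eqs.~(\ref{main}) and (\ref{calF}). When imperfect nesting
comes from curvature, $S$ is as large as $N$. For a parabolic band, the
sliding Hall conductivity is given by Eq.~(\ref{exact}) at any size of
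the gap, and it is positive for any interaction by Eq.~(\ref{lower}).

Equation (\ref{main}) is a limit of the mean-field theory with a single
wave vector and rigid, phenomenological pinning. We have not calculated
the corrections in $\Delta_N/\omega_c$, which may be appreciable in real
materials. We have also omitted the scattering of thermally excited
quasiparticles. It can affect dc measurements near $T_c$, such as those
analyzed in Ref.~\cite{YGEK}, and we make no comparison with them. The
most direct test would be an ac measurement at low temperature, between
the pinning frequency and the gap. There the earlier theory predicts no
Hall effect, whereas Eq.~(\ref{free}) predicts one comparable to the
plateau value.

\end{document}
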